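\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathbf h}
\newcommand{\ba}{\mathbf a}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\DT}{\mathrm{DT}}

\title{Exponents of $Y$-systems and of DT transformations at all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Saint Germain and Lu showed, type by type, that the exponents of the DT transformation of a finite type cluster ensemble are the degrees of the Weyl group. We give a uniform proof and extend the theorem from level $2$ to all levels. This proves Mizuno's conjecture on exponents of $Y$-systems for every Dynkin type and every level. We also determine the spectrum of the linearized DT transformation in type $\Phi\,\square\,A_{\ell-1}$, and we identify the positive solution of the restricted $Q$-system with quantum dimensions.
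\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Let $\Phi$ be an irreducible root system with Coxeter number $\h$, whose Weyl group has degrees $d_1,\dots,d_n$. A.~de Saint Germain and J.-H.~Lu \cite{SL} proved that the DT transformation of a cluster ensemble of type $\Phi$ has one positive fixed point, and that its linearization there has eigenvalues $e^{2\pi\ii\,d_i/(\h+2)}$. Their proof is a computation in each type. They ask for a uniform proof, and for analogues in other periodic examples such as Grassmannians.

For simply laced $\Phi$, their theorem is the level $2$ case of a conjecture of Y.~Mizuno. Let $R$ be an irreducible root system with simple roots $\gamma_1,\dots,\gamma_r$, Weyl vector $\rho$ and dual Coxeter number $h^\vee$. Normalize $(\gamma|\gamma)=2$ for long roots, and put $t_a=2/(\gamma_a|\gamma_a)$ and $t=\max_a t_a$. For $\ell\ge2$, the level $\ell$ restricted $Y$-system of type $R$ is generated by a mutation loop on a quiver $Q(R,\ell)$. The loop has period $t(\ell+h^\vee)$ \cite{Ke,IIKKN} and a unique positive fixed point \cite{M1}. If $J$ is its Jacobian at that point, then \cite[Conjecture 3.8]{M1} states that
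\begin{equation}\label{eq:miz}
\det(x-J)=\frac{\prod_{a=1}^r\,(x^{t(\ell+h^\vee)}-1)/(x^{t/t_a}-1)}
{\prod_{\gamma\ \mathrm{long}}\bigl(x^t-e^{\frac{2\pi\ii(\rho|\gamma)}{\ell+h^\vee}}\bigr)
\prod_{\gamma\ \mathrm{short}}\bigl(x-e^{\frac{2\pi\ii(\rho|\gamma)}{\ell+h^\vee}}\bigr)}.
\end{equation}
The cases known to us are $(A_1,\ell)$ and $(A_r,2)$ \cite{M1}, $(B_r,2)$ and $(D_r,2)$ \cite{Ta}, and the simply laced types at level $2$ \cite{SL}. We prove \eqref{eq:miz} in all cases, as part of a theorem that also contains the result of \cite{SL} for every $\Phi$.

\subsection{Statements of main results}
Let $G$ be a simple, simply connected complex group with Lie algebra $\g$, root system $\Phi$ and rank $n$. Let $\theta$ be a pinned automorphism of order $t$, with $r$ orbits on the set $I$ of Dynkin nodes. We assume that no orbit contains two adjacent nodes. The sums of the $\theta$-orbits in $\Phi$ then form a root system $R$. Either $\theta=\id$ and $R=\Phi$, or
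\[
(\Phi,t,R)=(A_{2r-1},2,B_r),\quad(D_{r+1},2,C_r),\quad(E_6,2,F_4),\quad(D_4,3,G_2).
\]
Fix $\ell\ge2$, let $\rho^\vee$ be the half sum of the positive coroots of $G$, and set
\[
\h=|\Phi|/r,\qquad N=t\ell+\h,\qquad s_0=\exp(2\pi\ii\,\rho^\vee/N).
\]

In \S\ref{s:T} we attach to $(G,\theta,\ell)$ a cluster ensemble $(\cA,\cX,p)$ with trivial coefficients, and a mutation loop acting by $\phi$ on $\cA$ and by $\phi_\cX$ on $\cX$. For simply laced $G$ this is the loop on $Q(R,\ell)$, and every $R$ occurs. For $\theta=\id$ it is the bipartite loop on the square product $\Phi\,\square\,A_{\ell-1}$, which for $\ell=2$ is the DT transformation of type $\Phi$. A fixed point $\ba$ of $\phi$ determines an element $g_\ba$ of the Steinberg section of the coset $G\theta$ (\S\ref{ss:lin}).

\begin{mainthm}\label{A}
The map $\phi$ has exactly one fixed point $\ba$ in $\cA_{>0}$, and $g_\ba$ is $G$-conjugate to $s_0\theta$.
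\end{mainthm}

\begin{mainthm}\label{B}
{\rm 1)} The linearizations $d_\ba\phi$ and $d_{p(\ba)}\phi_\cX$ have the same characteristic polynomial $\cP(x)$, and
\[
\cP(x)\,\det\bigl(x-\Ad(s_0\theta)\bigr)=(x^N-1)^r.
\]

{\rm 2)} If $\theta=\id$, then
\[
\cP(x)=\prod_{i=1}^n\prod_{j=0}^{\ell-2}\Bigl(x-e^{\frac{2\pi\ii\,(d_i+j)}{\h+\ell}}\Bigr).
\]

{\rm 3)} Mizuno's formula \eqref{eq:miz} holds for every $R$ and every $\ell\ge2$.
\end{mainthm}

The case $\ell=2$ of part 2) is the exponent formula of \cite[Theorem B]{SL}. For $\ell>2$ the DT transformation is in general different from $\phi$, and its spectrum is as follows.

\begin{mainthm}\label{C}
Let $\theta=\id$. Then $\DT_\cA$ fixes $\ba$, $\DT_\cX$ fixes $p(\ba)$, and both linearizations have the eigenvalues
\[
-\exp\Bigl(\pi\ii\ \frac{j\,\h-(d_i-1)\,\ell}{\h+\ell}\Bigr),\qquad 1\le i\le n,\quad1\le j\le\ell-1.
\]
\end{mainthm}

For $\Phi=A_{k-1}$ this is the ensemble of the Grassmannian $\mathrm{Gr}(k,k+\ell)$ with its frozen variables set to $1$. For example, $\mathrm{Gr}(3,8)$ has cluster type $E_8$, and Theorem~\ref{C} gives the exponents $2,8,12,14,18,20,24,30$ with respect to $32$.

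Theorem~\ref{A} also implies a conjecture of Kuniba, Nakanishi and Suzuki \cite[Conjecture 14.2]{KNS}, which was proved in the classical types by C.-h.~Lee \cite{Lee} and in type $E_6$ by A.-S.~Gleitz \cite{Gl}. Let $W^{(a)}_m$ be a Kirillov--Reshetikhin module of the untwisted quantum affine algebra of type $R$. Its quantum dimension $D^{(a)}_m$ is the value of its character under $e^\mu\mapsto e^{2\pi\ii(\rho|\mu)/(\ell+h^\vee)}$.

\begin{mainthm}\label{D}
For every $R$, the numbers $D^{(a)}_m$ with $0\le m\le t_a\ell$ form the positive solution of the level $\ell$ restricted $Q$-system. They satisfy $D^{(a)}_m=D^{(a)}_{t_a\ell-m}$, and $D^{(a)}_m<D^{(a)}_{m+1}$ for $m<\lfloor t_a\ell/2\rfloor$. Moreover, $D^{(a)}_m=0$ for $t_a\ell<m<t_a(\ell+h^\vee)$.
\end{mainthm}

\begin{remark}
Theorem~\ref{B} suggests that the bipartite loop on an arbitrary product $\Phi\,\square\,\Phi'$ has exponents $d_i+d'_j-2$ with respect to $\h+\h'$. We prove this only when one factor has type $A$, and we leave the general case open.
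\end{remark}

\subsection{Main steps in the proofs}
A point of $\cA_{>0}$ gives $N$ elements of the Steinberg section whose product is central, and $\phi$ permutes them cyclically. Differentiating the product at $\ba$ gives an exact sequence
\[
0\longrightarrow T_\ba\cA_{>0}\otimes\CC\longrightarrow\CC[\ZZ/N]^{\oplus r}\longrightarrow\g\longrightarrow0.
\]
So Theorem~\ref{B} reduces to finding the conjugacy class of $g_\ba$. For this we compare two maximum principles. The positive solution of the $Q$-system dominates all complex solutions in absolute value. On the other hand, $s_0\theta$ maximizes the real parts of certain characters among regular elements with central $N$th power. Up to additive constants these characters are monomials in the $Q$-variables, and this forces the two maximizers to agree. For $\theta=\id$, the proofs of Theorems~\ref{A} and~\ref{B} use no case analysis.

The geometric model is not new. L.~Shen and D.~Weng \cite{SW} realized Zamolodchikov periodicity as a rotation of flag configurations. Mizuno \cite{M2} recently extended this to twisted Coxeter elements, and he used the Steinberg section to index all complex fixed points by weights of level $\ell$. What we add is the linearization, and the identification of the positive point among these fixed points. For the cyclic shift on Grassmannians, the positive fixed point was found by S.~Karp \cite{Ka}. Our description of $T$-systems by words follows \cite{FO,KKOP}. We derive the part of the model that we need directly.

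\subsection{Notational conventions}\label{ss:nota}
Let $H,U,U_-$ be the maximal torus and the maximal unipotent subgroups given by the pinning. Let $\varphi_i:SL_2\to G$ be the root homomorphisms, and let $x_i(z),y_i(z)$ be the images of the upper and lower elementary matrices. Put $a_{i,j}=\langle\alpha_j,\alpha_i^\vee\rangle$, $\nu=|\Phi|/2$, and
\[
\bar s_i=\varphi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
B_i(z)=\varphi_i\begin{pmatrix}z&-1\\1&0\end{pmatrix}=x_i(z)\bar s_i=\bar s_i\,y_i(-z).
\]
The lift $\bar w$ of $w\in W$ is the product of the $\bar s_i$ along a reduced word. The element $\bar w_0^{\,2}$ is central. We write $\Delta_i$ for the principal generalized minor of weight $\omega_i$. It is left $U_-$-invariant and right $U$-invariant, and it is invariant on both sides under $\varphi_j(SL_2)$ for $j\ne i$. One has $x\in U_-U$ if and only if $\Delta_i(x)=1$ for all $i$.

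We use the following standard facts on folding. The root system $R$ has Weyl group $W^\theta$ and weight lattice $P^\theta$, the $\theta$-fixed weights of $G$. Its simple roots $\gamma_a$ and fundamental weights $\varpi_a$ are the orbit sums of the $\alpha_i$ and the $\omega_i$. We write $o_i$, $o_a$, $o_\gamma\in\{1,t\}$ for the sizes of the orbits belonging to $i\in I$, to $\gamma_a$ and to $\gamma\in R$. The vectors $o_\gamma\gamma^\vee$ are the orbit sums of coroots, and they form a root system with Weyl vector $\rho^\vee$. If $G$ is simply laced, then
\begin{equation}\label{eq:dict}
t_a=t/o_a,\qquad \h=th^\vee,\qquad\langle\mu,\rho^\vee\rangle=t(\rho|\mu)\quad(\mu\in P^\theta).
\end{equation}
In all cases, a positive root $\gamma\in R$ satisfies
\begin{equation}\label{eq:ht}
0<\langle\gamma,\rho^\vee\rangle<\h,\qquad0<o_\gamma\langle\rho,\gamma^\vee\rangle<\h.
\end{equation}
For $\theta=\id$ this is the usual bound on heights. Otherwise both numbers equal $t(\rho|\gamma)\le t(h^\vee-1)$. Finally, $\theta$ acts trivially on the root space of a $\theta$-fixed root. Hence, for $s\in H^\theta$,
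\begin{equation}\label{eq:Ad}
\det\bigl(x-\Ad(s\theta)\bigr)=\prod_{a=1}^r(x^{o_a}-1)\prod_{\gamma\in R}\bigl(x^{o_\gamma}-\gamma(s)\bigr).
\end{equation}

\section{$T$-systems and their fixed points}\label{s:T}

\subsection{The $T$-system of a twisted Coxeter word}
Choose a node $i_a$ in the $a$th orbit, for $1\le a\le r$, and extend to a word $(i_k)_{k\in\ZZ}$ by $i_{k+r}=\theta(i_k)$. If $\theta=\id$, we fix a bipartition $I=I_+\sqcup I_-$ and number the nodes so that $I_+$ comes first. Put $c=s_{i_1}\cdots s_{i_r}$.

\begin{lemma}\label{l:word}
Both $(i_1,\dots,i_\nu)$ and $(i_{\nu+1},\dots,i_{2\nu})$ are reduced words for $w_0$.
\end{lemma}

\begin{proof}
For $\theta=\id$ see \cite[Ch.~V, \S6, Exercise 2]{Bo}. In the four other cases, the twisted Coxeter element $c\theta$ has characteristic polynomial $x^{2r-1}+1$, $x^{r+1}+1$, $x^6-x^3+1$ and $x^4-x^2+1$ respectively \cite[\S7]{Sp}. Thus $(c\theta)^{\h/2}=-1$. So $s_{i_1}\cdots s_{i_\nu}=-\theta^{-\h/2}$ makes every positive root negative, and it equals $w_0$. The second word is the image of the first under $\theta^{\h/2}$.
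\end{proof}

Put $L=rt\ell$ and $\ell_i=t\ell/o_i$, so that $L+2\nu=rN$. The letter $i$ recurs with period $ro_i$, so it occurs $\ell_i$ times in any $L$ consecutive positions. An \emph{$i$-string of length $m$} is a set of $m$ consecutive occurrences of $i$.

Take a variable $T(S)$ for each $i$-string $S$ of length at most $\ell_i$, and set $T(S)=1$ if the length is $0$ or $\ell_i$. For an interval $K\subset\ZZ$, let $T_iK$ be the variable of the string of all occurrences of $i$ in $K$. The \emph{$T$-system} consists of the equations
\begin{equation}\label{eq:T}
T_i[k,k')\;T_i(k,k']=T_i(k,k')\;T_i[k,k']+\prod_{j\ne i}T_j(k,k')^{-a_{j,i}}
\end{equation}
for $k<k'<k+L$ with $i_k=i_{k'}=i$. Let $\cA_{>0}$ be the set of its positive solutions, and define $(\phi T)(S)=T(S+r)$.

Let $\mathbf x_k$ be the family of the $L-n$ nonconstant variables of the form $T_j[k,k']$, with $k$ fixed. The equations with left endpoint $k$ express $\mathbf x_{k+1}$ through $\mathbf x_k$, by solving for $T_i(k,k']$ in increasing order of $k'$. They also express $\mathbf x_k$ through $\mathbf x_{k+1}$, by solving for $T_i[k,k')$ in decreasing order. Both expressions are subtraction-free. Hence $\mathbf x_1$ identifies $\cA_{>0}$ with $\RR_{>0}^{L-n}$, and $\phi$ is a diffeomorphism.

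Suppose that $k'-k=rmo_i$ in \eqref{eq:T}, and let $m_j$ count the letters $j$ in $(k,k')$. For $j$ adjacent to $i$ we have
\begin{equation}\label{eq:count}
m_jo_j=mo_i\quad\text{if }o_j\le o_i,\qquad\qquad
\sum_{e=1}^{t}m_{\theta^e(j)}=m\quad\text{if }o_j>o_i.
\end{equation}
In the second case $o_i=1$, and every $\theta^e(j)$ is adjacent to $i$.

\subsection{Comparison with the mutation loops}\label{ss:compare}
Choose numbers $u_k$ with $u_{k+r}=u_k+2/t$ and the following property. If $j$ is adjacent to $i_k$ and $o_j\le o_{i_k}$, then $u_k$ is the mean of the values at the nearest occurrences of $j$ on the left and on the right of $k$. This is one condition for each edge of the Dynkin diagram of $R$. The diagram is a tree, so the conditions can be met.

Write $T^{(a)}_m(u)$ for the variable of a string of length $m$ whose letter lies in the $a$th orbit and whose values $u_k$ have mean $u$. Then \eqref{eq:T} becomes
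\[
T^{(a)}_m\bigl(u-\tfrac{o_a}t\bigr)\,T^{(a)}_m\bigl(u+\tfrac{o_a}t\bigr)
=T^{(a)}_{m-1}(u)\,T^{(a)}_{m+1}(u)+\prod_{b\text{ adjacent to }a}S_b,
\]
and $\phi$ is the shift $u\mapsto u+2/t$. The factors $S_b$ are as follows.
\begin{itemize}
\item If $\theta=\id$, then $S_b=T^{(b)}_m(u)^{-a_{i_b,i_a}}$.
\item If $\theta\neq\id$ and $o_b\le o_a$, then $S_b=T^{(b)}_{mo_a/o_b}(u)$.
\item If $o_b>o_a$, split the numbers $u+(m+1-2e)/t$, $1\le e\le m$, into $t$ progressions of difference $2$. Then $S_b=\prod T^{(b)}_{m'}(u')$, where $m'$ and $u'$ run over their lengths and means.
\end{itemize}

For simply laced $G$ this is the level $\ell$ restricted $T$-system of type $R$ \cite[\S2]{KNS}, on one of its two parity classes. For $\theta=\id$ it is the $T$-system of the pair $(\Phi,A_{\ell-1})$. By \cite{Ke,IIKKN}, the variables of these systems are the coefficient-free cluster variables met on iterating the mutation loop on $Q(R,\ell)$, respectively on $\Phi\,\square\,A_{\ell-1}$, and one turn of the loop shifts $u$ by $2/t$. Thus $\cA_{>0}$ is the positive part of the corresponding cluster $\cA$-variety, and the loop acts by $\phi$. For $\theta=\id$ and $\ell=2$, \eqref{eq:T} is the frieze relation of \cite[\S3.1]{SL}, so $\phi=\DT_\cA$.

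\begin{lemma}\label{l:AX}
If a mutation loop of finite order fixes $\ba\in\cA_{>0}$, then it fixes $p(\ba)\in\cX_{>0}$, and its two linearizations have the same characteristic polynomial.
\end{lemma}

\begin{proof}
The first claim holds because $p$ commutes with mutations. Let $(b_{jk})$ be the exchange matrix, and choose $e_j>0$ with $e_jb_{jk}=-e_kb_{kj}$. For the mutation at $k$, put $c_j=[-b_{jk}]_++b_{jk}y_k/(1+y_k)$, evaluated at $p(\ba)$. At $\ba$ and $p(\ba)$ we have
\begin{gather*}
d\log x_k'=-d\log x_k+\sum_jc_j\,d\log x_j,\qquad d\log y'_k=-d\log y_k,\\
d\log y_j'=d\log y_j+(e_j/e_k)\,c_j\,d\log y_k\quad(j\ne k).
\end{gather*}
So the perfect pairing $\sum_je_j^{-1}\,d\log x_j\otimes d\log y_j$ between the two tangent spaces does not depend on the seed. The linearizations are therefore contragredient. They are real and of finite order, so their spectra agree.
\end{proof}

\subsection{A maximum principle for the $Q$-system}
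A family $T$ is fixed by $\phi$ exactly when $T^{(a)}_m(u)=Q_{a,m}$ does not depend on $u$. Write $\ell_a=t\ell/o_a$. Then \eqref{eq:T} becomes the \emph{$Q$-system}
\begin{equation}\label{eq:Q}
Q_{a,m}^2=Q_{a,m-1}Q_{a,m+1}+M_{a,m}(Q),\qquad0<m<\ell_a,
\end{equation}
where $M_{a,m}$ is the last monomial in \eqref{eq:T}. We call such indices $(a,m)$ \emph{interior}. If $Q_{a,m}$ is given the weight $m\varpi_a$, then by \eqref{eq:count}
\begin{equation}\label{eq:wt}
M_{a,m}\ \text{ has weight }\ m(2\varpi_a-\gamma_a).
\end{equation}
Part 1) of the next statement is well known; see \cite[\S14]{KNS}.

\begin{proposition}\label{p:max}
{\rm 1)} The system \eqref{eq:Q} has a unique positive solution $Q$ with $Q_{a,0}=Q_{a,\ell_a}=1$.

{\rm 2)} Let $Q'$ be a complex solution with $Q'_{a,0}=1$ and $|Q'_{a,\ell_a}|=1$. Then $|Q'_{a,m}|\le Q_{a,m}$ for all $a,m$.

{\rm 3)} If equality holds in {\rm 2)} at one interior index, then $Q'_{a,m}=\epsilon(m\varpi_a)Q_{a,m}$ for a character $\epsilon$ of $P^\theta$ that is trivial on $R$.
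\end{proposition}

\begin{proof}
Put $f(x)=x(t\ell-x)$, $v_i=\langle\omega_i,\rho^\vee\rangle$ and $w_{a,m}=v_{i_a}f(mo_a)$. Then $w_{a,m}$ is positive at interior indices and zero for $m=0,\ell_a$. Give $Q_{a,m}$ the degree $w_{a,m}$.

Both monomials on the right of \eqref{eq:Q} have degree less than $2w_{a,m}$. For the first, this is the strict concavity of $f$. For the second, let $i=i_a$. By \eqref{eq:count} and concavity, its degree is at most
\[
f(mo_i)\sum_{j\ne i}(-a_{j,i})v_j=f(mo_i)(2v_i-1)<2w_{a,m}.
\]

Let $F(Q)$ be the square root of the right side of \eqref{eq:Q}. The map $F$ is monotone and $F(1)\ge1$. By the degree bound, $F(\tau^w)\le\tau^w$ for large $\tau$. So the iterates $F^k(1)$ increase to a positive solution $Q$.

Let $\tau\ge1$ be minimal with $|Q'|\le\tau^wQ$. If $\tau>1$, then equality holds at some interior $(a,m)$. But \eqref{eq:Q} and the degree bound give $|Q'_{a,m}|^2<\tau^{2w_{a,m}}Q_{a,m}^2$, a contradiction. This proves 2) for every positive solution $Q$, and hence also the uniqueness in 1).

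Equality $|Q'_{a,m}|=Q_{a,m}$ at an interior index forces equality for every variable on the right of \eqref{eq:Q}. So equality spreads to all $m$ for the given $a$. For $m=t/o_a$, the monomial $M_{a,m}$ contains the interior variable $Q_{b,t/o_b}$ of each neighbor $b$. Hence $|Q'|=Q$ everywhere. The triangle inequality in \eqref{eq:Q} is then an equality, so the phases $\epsilon_{a,m}=Q'_{a,m}/Q_{a,m}$ satisfy
\[
\epsilon_{a,m}^2=\epsilon_{a,m-1}\epsilon_{a,m+1}=M_{a,m}(\epsilon).
\]
The first equality gives $\epsilon_{a,m}=\epsilon_{a,1}^m$. Define $\epsilon(\varpi_a)=\epsilon_{a,1}$. By \eqref{eq:wt} with $m=1$, we get $\epsilon(\gamma_a)=1$.
\end{proof}

From now on, $\ba$ is the fixed point given by part 1).

\section{Linearization via the Steinberg section}

\subsection{Minors and monodromy}
For $x\in G$, $B=B_i(z)$ and $B'=B_i(z')$, we have
\begin{equation}\label{eq:FZ}
\Delta_i(Bx)\,\Delta_i(xB')=\Delta_i(x)\,\Delta_i(BxB')+\prod_{j\ne i}\Delta_j(x)^{-a_{j,i}}.
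\end{equation}
Indeed, let $\mathsf m$ be the $2\times2$ block of $x$ on the weights $\omega_i,s_i\omega_i$ of the $i$th fundamental representation. By \cite[Theorem 1.17]{FZ}, $\det\mathsf m$ is the last product in \eqref{eq:FZ}. Now take determinants in
\[
\begin{pmatrix}\Delta_i(x)&\Delta_i(xB')\\\Delta_i(Bx)&\Delta_i(BxB')\end{pmatrix}
=\begin{pmatrix}1&0\\z&-1\end{pmatrix}\mathsf m\begin{pmatrix}1&z'\\0&1\end{pmatrix}.
\]

Given a sequence $(z_k)_{k\in\ZZ}$, write $b_k=B_{i_k}(z_k)$, and let $b_K$ be the ordered product over an interval $K$. The minor $\Delta_i(b_K)$ depends only on the $i$-string in $K$. It equals $1$ for the empty string and $z_k$ for the string $\{k\}$. By \eqref{eq:FZ}, these minors satisfy \eqref{eq:T} for all $k<k'$ with $i_k=i_{k'}=i$.

If the letters in $K$ form a reduced word for $w$, then $(z_k)_{k\in K}\mapsto b_K$ is the usual isomorphism onto $U\bar w\cap\bar wU_-$. In the same way, a product of elements of the sets $\bar s_{i_k}x_{i_k}(\CC)$, taken over $k\in K$, lies in $U_-\bar w\cap\bar wU$.

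\begin{proposition}\label{p:mon}
Let $T\in\cA_{>0}$ and $z_k=T(\{k\})$. Then $T_iK=\Delta_i(b_K)$ whenever the left side is defined, and
\[
b_1b_2\cdots b_{rN}=\bar w_0^{\,2}.
\]
\end{proposition}

\begin{proof}
The first claim follows by induction on the diameter of the string, since \eqref{eq:T} can be solved for $T_i[k,k']$. In particular $\Delta_i(b_{(k,k+L]})=1$ for all $i$ and $k$. So we can write
\[
b_{(k,k+L]}=u^-_ku^+_k,\qquad u_k^-\in U_-,\quad u_k^+\in U.
\]

Let $i=i_k=i_{k+L}$. Apply \eqref{eq:FZ} with $x=b_{(k,k+L)}$, $B=b_k$ and $B'=b_{k+L}$. The left side and the last product are both $1$, and $\Delta_i(x)>0$. Hence $\Delta_i$ vanishes at
\[
b_{[k,k+L]}=u^-_{k-1}u^+_{k-1}b_{k+L}=b_ku_k^-u_k^+.
\]
For $u\in U$, the number $\Delta_i(u\bar s_i)$ is the $\alpha_i$-coordinate of $u$, so it vanishes exactly when $u\bar s_i\in\bar s_iU$. Since $b_{k+L}\in U\bar s_i$, we get $u^+_{k-1}b_{k+L}\in\bar s_iU$. Symmetrically, $b_ku^-_k\in U_-\bar s_i$. Therefore
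\begin{equation}\label{eq:C}
C_k:=u^+_{k-1}\,b_{k+L}\,(u_k^+)^{-1}=(u^-_{k-1})^{-1}\,b_k\,u^-_k
\end{equation}
lies in $\bar s_iU\cap U_-\bar s_i=\bar s_ix_i(\CC)$. Multiplying these identities and using Lemma~\ref{l:word}, we find
\begin{align*}
b_{(0,\nu]}\,u^-_\nu&=u^-_0\,C_{(0,\nu]}\in\bar w_0U_-\cap U_-\bar w_0=\{\bar w_0\},\\
u^+_\nu\,b_{(\nu+L,2\nu+L]}&=C_{(\nu,2\nu]}\,u^+_{2\nu}\in U\bar w_0\cap\bar w_0U=\{\bar w_0\}.
\end{align*}
The product of the two left sides is $b_1\cdots b_{rN}$.
\end{proof}

\subsection{The exact sequence}\label{ss:lin}
The \emph{Steinberg section} of $G\theta\subset G\rtimes\langle\theta\rangle$ consists of the elements
\[
g(z)=B_{i_1}(z_1)\cdots B_{i_r}(z_r)\,\theta,\qquad z\in\CC^r.
\]
Put $z^{(j)}=(z_{jr+1},\dots,z_{jr+r})$. As $t$ divides $N$, Proposition~\ref{p:mon} says that
\begin{equation}\label{eq:prod}
g(z^{(0)})\cdots g(z^{(N-1)})=\bar w_0^{\,2}.
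\end{equation}
Comparing this with the same identity for $\phi T$ gives $z^{(N)}=z^{(0)}$. Thus $\phi$ permutes the $z^{(j)}$ cyclically, and we recover the periodicity $\phi^N=\id$. At $\ba$ every $z^{(j)}$ equals $z_\ba=(Q_{a,1})_{a}$. We set $g_\ba=g(z_\ba)$, so that $g_\ba^N=\bar w_0^{\,2}$.

\begin{proposition}\label{p:exact}
One has $\det(x-d_\ba\phi)\det(x-\Ad g_\ba)=(x^N-1)^r$.
\end{proposition}

\begin{proof}
Write $g=g_\ba$. View the left side of \eqref{eq:prod} as a map $(\CC^r)^N\to G$. Its right-trivialized differential at $(z_\ba,\dots,z_\ba)$ is
\[
\pi(v_0,\dots,v_{N-1})=\sum_j\Ad(g)^j\bigl((\partial_{v_j}g)\,g^{-1}\bigr)\in\g.
\]
Since $\Ad(g)^N=1$, the map $\pi$ intertwines the cyclic shift with $\Ad(g)^{-1}$.

We claim that $\pi$ is onto. By Lemma~\ref{l:word}, varying the first $\nu$ of the $rN$ coordinates gives $\operatorname{Lie}U$. Varying the last $\nu$ gives $\operatorname{Lie}U_-$, because the total product is central. So the orthogonal complement $\mathfrak k$ of the image, for the Killing form, is an $\Ad(g)$-stable subspace of $\operatorname{Lie}H$.

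Write $g=u\bar c\theta$. Here $u$ is a product of elements of the root subgroups of $\beta_a=s_{i_1}\cdots s_{i_{a-1}}\alpha_{i_a}$, $1\le a\le r$. No factor is trivial, since $z_\ba$ has positive entries. Let $\eta\in\mathfrak k$. Then $\Ad(u)^{-1}\eta$ lies in $\operatorname{Lie}H$ and in $\eta+\operatorname{Lie}U$, so it equals $\eta$. Thus $u$ commutes with $\exp(\CC\eta)$. The factorization of $u$ is unique, so $\beta_a(\eta)=0$ for all $a$. Hence $\alpha_{i_a}(\eta)=0$ for all $a$, and $\Ad(g)^{-1}\eta=\theta^{-1}\eta$. It follows that $\mathfrak k$ is $\theta$-stable. It is therefore killed by all simple roots, and $\mathfrak k=0$.

The map $T\mapsto(z_1,\dots,z_{rN})$ is an immersion of $\cA_{>0}$, because $\mathbf x_1$ is polynomial in $z_1,\dots,z_L$. By \eqref{eq:prod}, its differential embeds $T_\ba\cA_{>0}\otimes\CC$ in $\ker\pi$. Both spaces have dimension $L-n=rN-\dim\g$. So
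\begin{equation}\label{eq:exact}
0\longrightarrow T_\ba\cA_{>0}\otimes\CC\longrightarrow(\CC^r)^N\overset{\pi}{\longrightarrow}\g\longrightarrow0
\end{equation}
is an exact sequence of $\ZZ/N$-modules. Finally, $\Ad(g)$ is orthogonal, so it has the same spectrum as its inverse.
\end{proof}

\section{The positive fixed point and Mizuno's conjecture}

We use two known facts, for which see \cite{St,Mo} and \cite[\S3]{M2}.
\begin{enumerate}
\item[(F1)] For any pinned automorphism $\sigma$, each semisimple element of $G\sigma$ is $G$-conjugate to $s\sigma$ for some $s\in H^\sigma$.
\item[(F2)] Call an element of $G\theta$ \emph{regular} if its centralizer in $G$ has dimension $r$. Each regular element is $G$-conjugate to $g(z)$ for exactly one $z\in\CC^r$.
\end{enumerate}
By \eqref{eq:Ad}, for $s\in H^\theta$ the element $s\theta$ is regular if and only if $\gamma(s)\ne1$ for all $\gamma\in R$. By \eqref{eq:ht}, $s_0\theta$ is regular.

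\subsection{A maximum principle for characters}
Call a nonzero dominant weight $\lambda$ of $R$ \emph{small} if it is minuscule or is the highest short root. Here all roots count as short if $R$ is simply laced. The only dominant weight that can lie strictly below a small $\lambda$ is $0$. For $\kappa\in W^\theta\lambda$ and $\gamma\in R$, one has $|\langle\kappa,\gamma^\vee\rangle|\le1$ unless $\kappa=\pm\gamma$. Put
\[
E_\lambda(s)=\sum_{\kappa\in W^\theta\lambda}\kappa(s),\qquad z^\mu=\prod_{a=1}^r z_a^{\langle\mu,\gamma_a^\vee\rangle}.
\]
For any dominant $\lambda\in P^\theta$, let $\theta$ act on the irreducible $G$-module $V_\lambda$ so that it fixes the highest weight vector. The next lemma is Steinberg's trace computation \cite[\S7]{St}.

\begin{lemma}\label{l:trace}
For dominant $\lambda\in P^\theta$, one has $\tr(g(z)\,|\,V_\lambda)=z^\lambda+\sum_\mu c_\mu z^\mu$ with constants $c_\mu$, where $\mu$ runs over the dominant weights of $R$ strictly below $\lambda$. If $\lambda$ is small and $g(z)$ is conjugate to $s\theta$ with $s\in H^\theta$, then $E_\lambda(s)-z^\lambda$ is a constant depending only on $\lambda$.
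\end{lemma}

\begin{proof}
The factor $B_{i_a}(z_a)$ changes weights by multiples of $\alpha_{i_a}$. So a contribution of the weight space $V_\lambda[\mu]$ to the trace requires $\theta\mu+\sum_an_a\alpha_{i_a}=\mu$. Averaging over $\theta$ gives $n_a=0$ for all $a$, and then $\theta\mu=\mu$.

Let $e_i$ be the Chevalley generator and let $k=\langle\mu,\alpha_i^\vee\rangle$. The part of $B_i(z)$ that maps $V_\lambda[\mu]$ to itself is $z^ke_i^k\bar s_i/k!$ if $k\ge0$, and it is zero otherwise. On the highest weight line it is multiplication by $z^k$. This gives the first claim.

Next, $\tr(s\theta\,|\,V_\lambda)=\sum_{\mu\in P^\theta}\tr(\theta\,|\,V_\lambda[\mu])\,\mu(s)$. The coefficients are $W^\theta$-invariant, since $\bar w$ commutes with $\theta$ for $w\in W^\theta$. For small $\lambda$, this sum is therefore $E_\lambda(s)$ plus a constant.
\end{proof}

The following is a form of the familiar Perron--Frobenius property of quantum dimensions.

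\begin{lemma}\label{l:PF}
Let $s\in H^\theta$ be such that $s\theta$ is regular and $s^N$ is central. Then $\operatorname{Re}\bigl(E_\lambda(s)-E_\lambda(s_0)\bigr)\le0$ for every small $\lambda$.
\end{lemma}

\begin{proof}
Put $N_\gamma=N/o_\gamma$, an integer. If $\gamma$ is the orbit sum of $\alpha$, then $\gamma(s)^{N_\gamma}=\alpha(s)^N=1$. Hence
\[
\psi_s(\mu)=\sum_{w\in W^\theta}\operatorname{sgn}(w)\,(w\mu)(s),\qquad\mu\in P^\theta,
\]
is odd under the reflection in each hyperplane $\langle\mu,\gamma^\vee\rangle\in N_\gamma\ZZ$. Here $\operatorname{sgn}$ is the sign character of the Weyl group of $R$. The function $\psi_s$ also satisfies
\[
E_\lambda(s)\,\psi_s(\mu)=\sum_{\kappa\in W^\theta\lambda}\psi_s(\mu+\kappa).
\]
The same statements hold for $s_0$.

Let $\Omega$ be the finite set of $\mu\in P^\theta$ with $0<\langle\mu,\gamma^\vee\rangle<N_\gamma$ for all positive $\gamma$. It contains $\rho$ by \eqref{eq:ht}. The Weyl denominator formulas for the root systems $\{o_\gamma\gamma^\vee\}$ and $R$ give
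\[
\psi_{s_0}(\mu)=\prod_{\gamma>0}2\ii\,\sin\frac{\pi\langle\mu,\gamma^\vee\rangle}{N_\gamma},
\qquad
\psi_s(\rho)=\rho(s)\prod_{\gamma>0}\bigl(1-\gamma(s)^{-1}\bigr)\ne0.
\]
So $f=\psi_s/\psi_{s_0}$ is defined on $\Omega$ and is not identically zero. Choose $\mu\in\Omega$ at which $|f|$ is largest.

Suppose that $\mu+\kappa\notin\Omega$. Then either $\mu+\kappa$ lies on one of the above hyperplanes, or $\kappa=\pm\gamma$ and $\mu+\kappa$ is the mirror image of $\mu$ in one of them. The ratio $\psi(\mu+\kappa)/\psi(\mu)$ is then $0$ or $-1$ respectively, for both $s$ and $s_0$. These terms cancel, and we obtain
\[
E_\lambda(s)-E_\lambda(s_0)=\sum_{\kappa:\ \mu+\kappa\in\Omega}\frac{\psi_{s_0}(\mu+\kappa)}{\psi_{s_0}(\mu)}\Bigl(\frac{f(\mu+\kappa)}{f(\mu)}-1\Bigr).
\]
In each term the first factor is positive, and the second has real part at most $0$.
\end{proof}

\subsection{Proofs of Theorem A and Theorem B}
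For $z\in\CC^r$, extend $z$ to a sequence by $z_{k+r}=z_k$, and put
\begin{equation}\label{eq:Qz}
Q_{a,m}(z)=\Delta_{i_a}\bigl(b_{(0,\,rmo_a]}\bigr),\qquad m\ge0.
\end{equation}
This is the minor of every string of length $m$ whose letter lies in the $a$th orbit. By \eqref{eq:FZ}, these polynomials satisfy \eqref{eq:Q} for all $m\ge1$, with $Q_{a,0}(z)=1$ and $Q_{a,1}(z)=z_a$. By Proposition~\ref{p:mon}, $Q(z_\ba)$ is the positive solution.

\begin{proof}[Proof of Theorem~\ref{A}]
Existence and uniqueness of $\ba$ are Proposition~\ref{p:max}, 1). The element $g_\ba$ has finite order. By (F1) it is conjugate to some $s\theta$ with $s\in H^\theta$, and $s^N$ is central. By Proposition~\ref{p:exact}, the eigenvalue $1$ of $\Ad g_\ba$ has multiplicity at most $r$. So $s\theta$ is regular.

By (F2), there is $z'\in\CC^r$ such that $g(z')$ is conjugate to $s_0\theta$. For the sequence defined by $z'$, the product $b_{(0,rN]}=s_0^N$ is central. By Lemma~\ref{l:word},
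\[
b_{(\nu,\nu+L]}=b_{(0,\nu]}^{-1}\;s_0^N\;b_{(\nu+L,2\nu+L]}^{-1}\in U_-\,\bar w_0^{\,-2}s_0^N\,U.
\]
Hence $|Q_{a,\ell_a}(z')|=1$ for all $a$. Proposition~\ref{p:max}, 2) now gives $|z'_a|\le(z_\ba)_a$ for all $a$.

Let $\lambda$ be small. By Lemmas~\ref{l:trace} and~\ref{l:PF}, the number $z_\ba^\lambda-(z')^\lambda=E_\lambda(s)-E_\lambda(s_0)$ has real part at most $0$. Therefore
\[
z_\ba^\lambda\le\operatorname{Re}\,(z')^\lambda\le|(z')^\lambda|\le z_\ba^\lambda,
\]
and so $(z')^\lambda=z_\ba^\lambda$.

Taking $\lambda$ to be the highest short root, we get $|z'_a|=(z_\ba)_a$ for some $a$. By Proposition~\ref{p:max}, 3), we have $z'_a=\epsilon(\varpi_a)(z_\ba)_a$ for all $a$, where $\epsilon$ is trivial on $R$. Taking $\lambda$ minuscule gives $\epsilon(\lambda)=1$. The roots and the minuscule weights generate $P^\theta$. So $\epsilon=1$ and $z'=z_\ba$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
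Part 1) follows from Lemma~\ref{l:AX}, Proposition~\ref{p:exact} and Theorem~\ref{A}.

For 2), put $\zeta=e^{2\pi\ii/N}$ and $m_i=d_i-1$. By Kostant \cite{Ko}, $\g=\bigoplus_i\mathrm{Sym}^{2m_i}\CC^2$ under a principal $\mathfrak{sl}_2$. So $\Ad(s_0)$ has the eigenvalues $\zeta^e$ with $-m_i\le e\le m_i$. The multiset of the $m_i$ is stable under $m\mapsto\h-m$. We may therefore replace these ranges by $m_i-\h\le e\le m_i$. Their complements modulo $N=\h+\ell$ are $m_i+1\le e\le m_i+\ell-1$, as claimed.

For 3), take $G$ simply laced. The point $p(\ba)$ is a positive fixed point of $\phi_\cX$, so it is the point at which $J$ is taken. Thus $\det(x-J)=\cP(x)$. By \eqref{eq:dict}, we have $N=t(\ell+h^\vee)$ and $\gamma(s_0)=e^{2\pi\ii(\rho|\gamma)/(\ell+h^\vee)}$. Also $o_\gamma$ is $t$ for long roots and $1$ for short roots. Substituting \eqref{eq:Ad} into part 1) gives \eqref{eq:miz}.
\end{proof}

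\section{DT transformations and quantum dimensions}

\subsection{Proof of Theorem C}
Let $\theta=\id$, and identify nodes with orbits. We take $u_k$ in \S\ref{ss:compare} to be the number of the block containing $k$ in the word $I_+I_-I_+\cdots$. Define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$, and let $\sigma$ be the corresponding pinned automorphism. It exchanges $I_+$ and $I_-$ if $\h$ is odd, and it preserves them if $\h$ is even. So
\[
(\delta T)^{(i)}_m(u)=T^{(i^*)}_m(u+\h)
\]
defines an automorphism $\delta$ of $\cA_{>0}$. It commutes with $\phi$, so it fixes $\ba$. It has finite order, as $\delta^2=\phi^{\h}$.

\smallskip\noindent\emph{Step 1: $\DT_\cA=\delta^{\pm1}$.}
This is known (compare \cite{Ke,SW}), and we recall the reason. Consider the bipartite mutation sequence. In one of its two directions, each mutated vertex $k=(i,m)$ has $b_{k,(j,m)}=-a_{i,j}$ for $j\neq i$, and $b_{k,(i,m\pm1)}\le0$. Suppose that the $c$-vectors at the vertices $(j,m)$ are the roots $w\alpha_j$ of the $m$th copy of $\Phi$, and that $w\alpha_i>0$. Then the mutation replaces $w$ by $ws_i$ and leaves the other $c$-vectors unchanged. In $\h$ bipartite steps, each copy runs through a reduced word for $w_0$. The $c$-vector at $(i^*,m)$ is then the negative of the initial one at $(i,m)$. So these steps form a reddening sequence with permutation $*$, which proves the claim.

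\smallskip\noindent\emph{Step 2: the action on $\g$.}
Write $g=g_\ba$ and $g'=b_{(0,\nu]}\sigma$, evaluated at $\ba$. On periodic sequences $(z_k)$, the map $\delta$ rotates the product \eqref{eq:prod} by $\nu$ letters and applies $\sigma$. The product is central at $\ba$. So \eqref{eq:exact} is $\delta$-equivariant, with $\delta$ acting on $\g$ by $\Ad(g')^{-1}$.

Put $s_1=\exp(\pi\ii\rho^\vee/N)$. We claim that the pair $(g,g')$ is conjugate to $(s_1^2,\,s_1^{\h}\sigma)$. As $G$ is simply connected, the regular element $s_0=s_1^2$ has trivial stabilizer in $W$. So an element of $H^\sigma$ that is conjugate to $s_0$ is conjugate to it by some $\bar w$ with $w\in W^\sigma$. Such a $\bar w$ commutes with $\sigma$.

If $\h$ is even, then $g$ lies in the connected group $G^\sigma$, and $g'=g^{\h/2}\sigma$. Conjugate $g$ into $H^\sigma$ inside $G^\sigma$. The claim now follows from Theorem~\ref{A} and the previous paragraph.

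If $\h$ is odd, then $g=y^2$ and $g'=y^{\h}$, where $y=b_{(0,|I_+|]}\sigma$. By (F1) and the same argument, we may assume that $y=s\sigma$ with $s\in H^\sigma$ and $s^2=s_0$. Here $H$ is a product of two copies of a torus, exchanged by $\sigma$. So $s/s_1=(x,x)$ with $x^2=1$, and conjugation by $(x,1)$ takes $s\sigma$ to $s_1\sigma$. This proves the claim.

\smallskip\noindent\emph{Step 3: characters.}
Put $\xi=e^{\pi\ii/N}$, $m_i=d_i-1$ and $\varepsilon_i=(-1)^{m_i-1}$. Let $\chi(e,\varepsilon)$ be the character $\phi\mapsto\xi^{2e}$, $\delta\mapsto\varepsilon\xi^{\h e}$. The automorphism $\sigma$ centralizes the principal $\mathfrak{sl}_2$ and acts on $\operatorname{Lie}H$ as $-w_0$. Since $w_0$ acts by $(-1)^m$ on the zero weight line of $\mathrm{Sym}^{2m}\CC^2$, the automorphism $\sigma$ acts by $\varepsilon_i$ on the $i$th summand of $\g$. In particular, the permutation $*$ of $\CC^I\cong\operatorname{Lie}H$ has the eigenvalues $\varepsilon_i$.

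The middle term of \eqref{eq:exact} is spanned by the sequences $k\mapsto v_{i_k}\xi^{eu_k}$, with $v\in\CC^I$ and $0\le e<N$. Thus
\[
(\CC^n)^N=\sum_i\sum_{e=0}^{N-1}\chi(e,\varepsilon_i),\qquad
\g=\sum_i\sum_{e=-m_i}^{m_i}\chi(e,\varepsilon_i).
\]
In the terms of $\g$ with $e<0$, replace $m_i$ by $\h-m_i$, and use $\chi(e,(-1)^{\h}\varepsilon)=\chi(e+N,\varepsilon)$. These terms become $\chi(e,\varepsilon_i)$ with $m_i+\ell\le e\le N-1$. Hence
\[
T_\ba\cA_{>0}\otimes\CC=\sum_{i=1}^n\sum_{j=1}^{\ell-1}\chi(m_i+j,\varepsilon_i).
\]
So $d_\ba\delta$ has the eigenvalues $\varepsilon_i\xi^{\h(m_i+j)}=-\xi^{j\h-m_i\ell}$. It is real and of finite order, so its inverse has the same eigenvalues. Lemma~\ref{l:AX} gives the statement for $\cX$. \qed

\begin{remark}
If $\gcd(\h,\ell)=1$, then $\phi$ is a power of $\delta^2$, so $\ba$ is the only positive fixed point of $\DT_\cA$. This fails in general. For $\Phi=A_3$ and $\ell=4$, Theorem~\ref{C} gives the eigenvalue $1$. Since $\DT_\cA$ has finite order, $\ba$ is then not an isolated fixed point.
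\end{remark}

\subsection{Proof of Theorem D}
Take $G$ simply laced. We first show that if $s\theta$ is regular and conjugate to $g(z)$, then $Q_{a,m}(z)$ is the character of $W^{(a)}_m$ at $s$. We use the uniqueness of convergent solutions of $Q$-systems, as in \cite{KNT}. A related description of fundamental $q$-characters by Steinberg coordinates is given in \cite{Ze}.

Put $y_a=\gamma_a(s)^{-1}$ and $q_{a,m}=\varpi_a(s)^{-m}Q_{a,m}(z)$. By \eqref{eq:wt},
\begin{equation}\label{eq:norm}
q_{a,m}^2=q_{a,m-1}\,q_{a,m+1}+y_a^m\,M_{a,m}(q)\quad(m\ge1),\qquad q_{a,0}=1.
\end{equation}
Inverting the unitriangular relations of Lemma~\ref{l:trace} shows that $q_{a,1}$ is a polynomial in $y=(y_1,\dots,y_r)$ with constant term $1$. By \eqref{eq:norm} and induction on the diameter of strings, every $q_{a,m}$ is a rational function of $y$ that is regular at $0$ with value $1$. We view it in $\CC[[y]]$.

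By \eqref{eq:Qz}, $q_{a,m}$ is a fixed matrix coefficient of the $m$th power of $\varpi_a(s)^{-1}g(z)^{o_a}$ on $V_{\omega_{i_a}}$. We compute the characteristic polynomial of this operator using $s\theta$ in place of $g(z)$. It has the form $(X-1)P(X)$, where $P\in\CC[y][X]$ is monic and its lower coefficients vanish at $y=0$. The differences $q_{a,m+1}-q_{a,m}$ satisfy the linear recurrence given by $P$. So they tend to $0$ in the $y$-adic topology, and $q_{a,m}$ converges as $m\to\infty$.

By Nakajima \cite{Na} and Hernandez \cite{He}, the normalized characters $e^{-m\varpi_a}\operatorname{ch}W^{(a)}_m$ also satisfy \eqref{eq:norm}, have constant term $1$, and converge in $\CC[[y]]$. Suppose that the two solutions differ. Let $\eta_{a,m}$ be the part of their difference in the lowest degree where a difference occurs. Then \eqref{eq:norm} gives $2\eta_{a,m}=\eta_{a,m-1}+\eta_{a,m+1}$, so $\eta_{a,m}=m\,\eta_{a,1}$. Convergence forces $\eta=0$, a contradiction.

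Now take $s=s_0$. By Theorem~\ref{A} and \eqref{eq:dict}, we have $D^{(a)}_m=Q_{a,m}(z_\ba)$ for all $m$. For $m\le\ell_a=t_a\ell$ this is the positive solution of \eqref{eq:Q}. That system is invariant under $m\mapsto\ell_a-m$, so uniqueness gives the symmetry. The solution is strictly log-concave in $m$ by \eqref{eq:Q}. Together with the symmetry, this gives the monotonicity.

Finally, let $\ell_a<m<t_a(\ell+h^\vee)$, and write $rmo_a=L+k$. Then $ro_a\le k\le2\nu-ro_a$. If $k\le\nu$, then \eqref{eq:C} gives
\[
b_{(0,L+k]}=u_0^-\,C_{(0,k]}\,u_k^+\in U_-\bar wU,\qquad w=s_{i_1}\cdots s_{i_k}.
\]
If $k\ge\nu$, then Proposition~\ref{p:mon} gives
\[
b_{(0,L+k]}=\bar w_0^{\,2}\,b_{(L+k,L+2\nu]}^{-1}\in\bar w_0^{\,2}\,\bar w^{-1}U,\qquad w=s_{i_{k+1}}\cdots s_{i_{2\nu}}.
\]
In both cases the word for $w$ is reduced and contains the letter $i_a$. So $w$ does not fix $\omega_{i_a}$, and $D^{(a)}_m=\Delta_{i_a}(b_{(0,L+k]})=0$. \qed

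\end{document}
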